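\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Lv}{\mathcal L}
\newcommand{\db}{\bar\partial}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title[The sharp odd spectral gap for complex bodies]{The sharp odd spectral gap in the local Brunn-Minkowski theory of complex bodies}
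\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the unit ball of a complex norm. We prove that, in odd directions, the local $L^p$-Brunn-Minkowski inequality at $K$ holds past the logarithmic case $p=0$, down to $p=-3$. No smaller exponent works in all dimensions. As consequences we obtain a sharp reverse Cram\'er-Rao inequality, an extremal property of the shadows of the polydisc, and a local symmetry theorem for the $L^p$-Minkowski problem with $p>-3$. The proof decomposes functions under the circle action and applies H\"ormander's $L^2$-estimate to each component. For general origin symmetric bodies we show that the exponent cannot be below $-2$, but we do not determine it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a convex body we mean a compact convex subset of $\R^n$ with nonempty interior. We write $h_K$ for the support function of $K$, $S_K$ for its surface area measure and $V$ for the mixed volume. The Brunn-Minkowski inequality says that
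\[
\vol((1-t)K+tL)\geq \vol(K)^{1-t}\vol(L)^t,\qquad 0\leq t\leq 1 .
\]
B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} conjectured that for origin symmetric bodies the Minkowski combination may be replaced by the smaller body
\[
\{x:\langle x,u\rangle\leq h_K(u)^{1-t}h_L(u)^t\text{ for all }u\in S^{n-1}\}.
\]
This is the logarithmic Brunn-Minkowski inequality, the case $p=0$ of a scale of $L^p$-inequalities that get stronger as $p$ decreases. Their infinitesimal versions are the local $L^p$-Brunn-Minkowski inequalities
\begin{equation}\label{local}
\frac{V(L,K[n-1])^2}{\vol(K)}\geq\frac{n-1}{n-p}V(L,L,K[n-2])+\frac{1-p}{n(n-p)}\int_{S^{n-1}}\frac{h_L^2}{h_K}\,dS_K .
\end{equation}
Kolesnikov and Milman \cite{KM} identified \eqref{local} with a spectral gap on even functions for an elliptic operator $\D_K$ that goes back to Hilbert. For $0\leq p<1$ the local and global statements are equivalent \cite{CHLL,Putterman}. Rotem \cite{Rotem} proved the logarithmic inequality for pairs of complex bodies, B\"or\"oczky and Kalantzopoulos \cite{BK} proved it under reflection symmetries, and van Handel \cite{vH} proved its local form for zonoids. The conjecture was settled in all dimensions in \cite{OpenAI}.

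Iffland \cite{Iffland} brought the odd part of the spectrum into play. He showed that for an origin symmetric body of revolution $K$, the case $p=0$ of \eqref{local} holds for every convex body $L$, symmetric or not, that is translated so that
\begin{equation}\label{center}
\int_{S^{n-1}}u\,\frac{h_L(u)}{h_K(u)}\,dS_K(u)=0 .
\end{equation}
He also obtained remainder terms depending on $K$, and asked about negative $p$. Hu and Ivaki \cite{HI} extended the inequality to unconditional $K$. For all origin symmetric $K$ it now follows from the second variation of the centered logarithmic Brunn-Minkowski inequality of Liu, Sun and Xiong \cite{LSX}.

In even directions the value $p=0$ cannot be lowered, because dilating one factor of a product gives equality. These perturbations say nothing about odd directions, and the following question remains.

\begin{problem}\label{problem}
Given a class of origin symmetric convex bodies, find the largest $\kappa$ such that
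\begin{equation}\label{odd}
n(n-1)V(f,f,K[n-2])+\kappa\int_{S^{n-1}}\frac{f^2}{h_K}\,dS_K\leq0
\end{equation}
for every $K$ in the class and every odd difference of support functions $f$ with $\int u\,f\,h_K^{-1}\,dS_K=0$.
\end{problem}

For $h_L=h_K+f$, inequality \eqref{odd} is \eqref{local} with $p=1-\kappa$. The Brunn-Minkowski inequality gives $\kappa\geq0$, and \cite{LSX} gives $\kappa\geq1$.

In this paper we solve Problem \ref{problem} for complex bodies, for which the answer is $\kappa=4$. Let $n=2m$ and identify $\R^n$ with $\C^m$. A convex body $K$ is called \emph{complex} if $e^{i\theta}K=K$ for all real $\theta$, that is, if it is the unit ball of a complex norm. Only one circle of symmetries is required, in contrast to the group $\operatorname{SO}(n-1)$ for bodies of revolution.

\begin{main}\label{thmA}
Let $K\subset\C^m$ be a complex body, let $L$ be any convex body satisfying \eqref{center}, and put $f=\frac12(h_L-h_{-L})$. Then
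\[
\frac{V(L,K[n-1])^2}{\vol(K)}\geq\frac{n-1}{n}V(L,L,K[n-2])+\frac1{n^2}\int_{S^{n-1}}\frac{h_L^2+3f^2}{h_K}\,dS_K .
\]
The number $3$ cannot be replaced by a larger constant that is independent of $n$.
\end{main}

Behind this lies an inequality without any normalization, which is sharp in each dimension. Let $\Sigma_K$ be the covariance matrix of the uniform distribution on $K$, let $\nu$ be the outer unit normal of $K$, and set
\[
c_K(f)=\frac1{\vol(K)}\int_{\partial K}f(\nu(x))\,x\,d\mathcal H^{n-1}(x).
\]
For origin symmetric $K$ this is the velocity of the centroid when $h_K$ is perturbed in the direction $f$.

\begin{main}\label{thmB}
Let $K\subset\C^m$ be a complex body and let $f$ be an odd difference of support functions. Then
\begin{equation}\label{ineqB}
n(n-1)V(f,f,K[n-2])+4\int_{S^{n-1}}\frac{f^2}{h_K}\,dS_K\leq\vol(K)\,\langle\Sigma_K^{-1}c_K(f),c_K(f)\rangle .
\end{equation}
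Equality holds if $K$ is a polydisc and $f$ is linear.
\end{main}

The case of linear $f$ already has geometric content. It reverses the Cram\'er-Rao inclusion of Lutwak, Yang and Zhang \cite{LYZ} with the best constant, and it shows that among isotropic complex bodies the polydisc has the largest shadow relative to its volume (Corollary \ref{shadows}). We also deduce that near a smooth complex body, solutions of the $L^p$-Minkowski problem with even data are origin symmetric whenever $-3<p<1$ (Corollary \ref{symmetry}).

Our method needs the complex structure, and \emph{we do not solve Problem \ref{problem} for the class of all origin symmetric bodies}. We do show that the answer there is different.

\begin{main}\label{thmC}
Let $n\geq2$ and let $P\subset\R^n$ be the regular permutohedron centered at the origin. There is an odd difference of support functions $f$, not vanishing $S_P$-almost everywhere, such that $\int u\,f\,h_P^{-1}\,dS_P=0$ and equality holds in \eqref{odd} for $K=P$ and $\kappa=3$.
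\end{main}

As in \cite{Iffland}, we translate the inequalities into bounds for $\D_K$ and split its domain according to the symmetry group. Here the components $E_k$ are indexed by the characters $e^{ik\theta}$ of the circle. The quotient by the circle is not an interval, so there is no reduction to ordinary differential equations. Instead we bound the Dirichlet form of $\D_K$ from below by the derivative along the circle and the tangential Cauchy-Riemann operator. The latter is estimated by applying H\"ormander's inequality to an extension that is homogeneous of degree $k+2$.

Several of these ideas have predecessors. The use of complex analysis for Brunn-Minkowski inequalities of complex bodies goes back to Berndtsson \cite{Berndtsson} and Cordero-Erausquin \cite{CE}, and our bound on $E_0$ is the local form of Rotem's theorem. The parallel between the Brascamp-Lieb and H\"ormander inequalities is developed in \cite{CEK}. Homogeneous test functions are used to reach local $L^p$-inequalities in \cite{KLR}. The bound on $E_1$ is an infinitesimal relative of B{\l}ocki's estimate for the Bergman kernel \cite{Blocki}. The gain in the present paper comes from the components with $k\neq0$ and from using both signs of $k$. We do not rely on \cite{OpenAI} or \cite{LSX}.

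Section \ref{prelim} reduces the inequalities to a statement about $\D_K$. Section \ref{operator} computes the Dirichlet form, and Section \ref{gap} proves the estimates on the spaces $E_k$. Section \ref{aux} contains the optimality of the constant, the corollaries and the proof of Theorem \ref{thmC}.

\section{Preliminaries}\label{prelim}

We refer to \cite{Schneider} for background. Mixed volumes are extended multilinearly to differences of support functions. They do not change when a linear function is added to one of the arguments.

For a function $f$ on $S^{n-1}$, let $D^2f=\nabla^2f+f\operatorname{id}$, where $\nabla$ is the covariant derivative on the sphere. We call $K$ \emph{smooth} if $h_K\in C^\infty(S^{n-1})$ and $D^2h_K>0$. For a smooth body with the origin in its interior, define
\[
d\mu_K=\frac{dS_K}{nh_K},\qquad
\D_Kf=\frac{h_K}{n-1}\tr\big((D^2h_K)^{-1}D^2f\big).
\]
This is the operator used in \cite{Iffland,vH}. It is elliptic and symmetric for the inner product $\langle\cdot,\cdot\rangle_K$ of $L^2(\mu_K)$, it annihilates linear functions, it fixes $h_K$, and
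\[
\langle\D_Kf,g\rangle_K=V(f,g,K[n-2]).
\]
In particular $\langle f,h_K\rangle_K=V(f,K[n-1])$. The inner product $\langle\cdot,\cdot\rangle_K$ also makes sense when $K$ is not smooth.

The following theorem is proved in Section \ref{gap}.

\begin{theorem}\label{forms}
Let $K\subset\C^m$ be a smooth complex body and let $f\in C^\infty(S^{n-1})$ be real valued. If $f$ is even, then
\begin{equation}\label{evenform}
(n-1)\langle\D_Kf,f\rangle_K+\langle f,f\rangle_K\leq\frac{n\,\langle f,h_K\rangle_K^2}{\vol(K)} .
\end{equation}
If $f$ is odd, then
\begin{equation}\label{oddform}
(n-1)\langle\D_Kf,f\rangle_K+4\langle f,f\rangle_K\leq\frac{\vol(K)}{n}\langle\Sigma_K^{-1}c_K(f),c_K(f)\rangle .
\end{equation}
\end{theorem}

Inequality \eqref{evenform} is a special case of \cite{OpenAI}. We include it because it comes for free. We first derive the main inequalities from Theorem \ref{forms}.

\begin{proof}[Proof of Theorem \ref{thmB}]
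For smooth $K$ and $f$, inequality \eqref{ineqB} is $n$ times \eqref{oddform}.

In general, if $f=h_{L_1}-h_{L_2}$ is odd, then $f=\frac12(h_L-h_{-L})$ with $L=L_1+(-L_2)$. Approximate $K$ and $L$ by smooth bodies, using the rotation equivariant regularization of \cite[Section 3.4]{Schneider} and adding a small ball. The approximants of $K$ are then complex. Mixed volumes and $\Sigma_K$ are continuous in the Hausdorff metric. The two remaining integrals are continuous by the weak continuity of support measures \cite[Section 4.2]{Schneider}. This proves \eqref{ineqB}.

For $\ell_v=\langle v,\cdot\rangle$ the divergence theorem gives $c_K(\ell_v)=v$, and $V(\ell_v,\ell_v,K[n-2])=0$. If $K$ is the unit polydisc, then $\Sigma_K=\frac14\operatorname{id}$ and $\int\ell_v^2h_K^{-1}dS_K=\vol(K)|v|^2$. So equality holds in this case, and hence for its complex linear images.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thmA}]
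Write $h_L=g+f$ with $g$ even and $f$ odd. Since $K=-K$, condition \eqref{center} says that $f$ is orthogonal to the linear functions in $L^2(\mu_K)$. Let $v=c_K(f)$, so that $c_K(f-\ell_v)=0$. Theorem \ref{thmB}, applied to $f-\ell_v$, gives
\begin{equation}\label{orth}
(n-1)V(f,f,K[n-2])\leq-4\langle f-\ell_v,f-\ell_v\rangle_K\leq-4\langle f,f\rangle_K .
\end{equation}
By the approximation used above, \eqref{evenform} gives
\[
(n-1)V(g,g,K[n-2])+\langle g,g\rangle_K\leq\frac{n\,V(g,K[n-1])^2}{\vol(K)} .
\]
By parity, $V(f,g,K[n-2])$, $\langle f,g\rangle_K$ and $V(f,K[n-1])$ all vanish. Add the two inequalities and divide by $n$.
\end{proof}

An eigenfunction of $\D_K$ with nonzero eigenvalue is orthogonal to the linear functions. Therefore \eqref{orth} has the following spectral form.

\begin{theorem}\label{spectral}
Let $K\subset\C^m$ be a smooth complex body. Every eigenvalue $\lambda\neq0$ of $\D_K$ that has an odd eigenfunction satisfies
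\[
\lambda\leq-\frac4{n-1}.
\]
\end{theorem}

In terms of the centro-affine Laplacian $-\Delta_K$, which is conjugate to $(n-1)(1-\D_K)$, the odd eigenvalues other than $n-1$ are at least $n+3$. The bound in \cite{Iffland,HI,LSX} is $n$.

\section{The elliptic operator $\D_K$}\label{operator}

In this section and the next, $K\subset\C^m$ is a smooth complex body with norm $\|\cdot\|_K$, and
\[
\varphi(z)=\|z\|_K^2 .
\]
Away from the origin $\varphi$ is smooth. Its real Hessian, which we denote by $Q$, is positive definite and homogeneous of degree zero.

Let $\sigma$ be the probability measure on $\partial K$ given by
\[
d\sigma=\frac{\langle x,\nu(x)\rangle}{n\vol(K)}\,d\mathcal H^{n-1},
\]
and let $\|\cdot\|$ be the norm of $L^2(\sigma)$. Integration in polar coordinates takes the form
\begin{equation}\label{polar}
\int_{\R^n}G\,dx=n\vol(K)\int_0^\infty r^{n-1}\int_{\partial K}G(rx)\,d\sigma(x)\,dr .
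\end{equation}

Functions on $\partial K$ are extended to be homogeneous of degree zero. For a smooth real function $b$ on $\partial K$, let $|db|_Q$ be the norm of its differential dual to $Q$. For complex valued $b$, put $|db|_Q^2=|d\Rea b|_Q^2+|d\Ima b|_Q^2$. Define
\[
\E(b)=2\int_{\partial K}|db|_Q^2\,d\sigma .
\]
The next lemma is the well known formula for the Dirichlet form of $\D_K$ (see \cite{KM}), transferred to $\partial K$.

\begin{lemma}\label{dirichlet}
Let $f\in C^\infty(S^{n-1})$ be real valued and let $b=(f/h_K)\circ\nu$. Then
\[
\langle f,f\rangle_K=\vol(K)\|b\|^2,\qquad
(n-1)\langle f-\D_Kf,f\rangle_K=\vol(K)\,\E(b),
\]
and
\[
\langle f,h_K\rangle_K=\vol(K)\int b\,d\sigma,\qquad
c_K(f)=n\int b(x)\,x\,d\sigma(x).
\]
\end{lemma}

\begin{proof}
Write $h=h_K$ and $f=h\beta$. The image of $\sigma$ under $\nu$ is $h\,dS_K/(n\vol(K))$. This gives all identities except the second.

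The cofactor matrix $U$ of $D^2h$ is divergence free, and
\[
D^2f=\beta D^2h+h\nabla^2\beta+\nabla h\otimes\nabla\beta+\nabla\beta\otimes\nabla h .
\]
Hence
\[
\D_Kf=f+\frac{\operatorname{div}(h^2U\nabla\beta)}{(n-1)\det D^2h}.
\]
Integration by parts yields
\[
(n-1)\langle f-\D_Kf,f\rangle_K=\frac1n\int_{S^{n-1}}h\,\langle W\nabla\beta,\nabla\beta\rangle\,h\,dS_K,\qquad W=(D^2h)^{-1}.
\]

Fix $x\in\partial K$ and evaluate $h$, $W$ and $\nabla\beta$ at $\nu(x)$. Then $W$ is the Weingarten map at $x$, so the tangential gradient of $b$ is $W\nabla\beta$. Since $\langle\nabla\varphi(x),x\rangle=2$, the restriction of $Q$ to $T_x\partial K$ is $|\nabla\varphi|W=2W/h$. The vector $x$ is $Q$-orthogonal to $T_x\partial K$ because $Qx=\nabla\varphi$, and $db(x)=0$. It follows that $2|db|_Q^2=h\langle W\nabla\beta,\nabla\beta\rangle$, which proves the second identity.
\end{proof}

For $k\in\Z$ let
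\[
E_k=\{b\in C^\infty(\partial K,\C):b(e^{i\theta}z)=e^{ik\theta}b(z)\}.
\]
Every smooth $b$ has a Fourier expansion $b=\sum_kb_k$ with $b_k\in E_k$, which converges in $C^\infty$. Both quadratic forms are invariant under the circle, so
\begin{equation}\label{decomp}
\|b\|^2=\sum_k\|b_k\|^2,\qquad\E(b)=\sum_k\E(b_k).
\end{equation}
Odd functions contain only odd $k$, and even functions only even $k$. Complex conjugation maps $E_k$ to $E_{-k}$ and preserves both forms. If $b$ is real, then $b_{-k}=\overline{b_k}$.

We now relate $\E$ to the complex structure. Subscripts $j$ and $\bar j$ denote the derivatives $\partial/\partial z_j$ and $\partial/\partial\bar z_j$. The Levi form of $\varphi$ is $\Lv(Y,Z)=\sum\varphi_{j\bar l}Y_j\overline{Z_l}$, and
\[
Q(Y,Z)=2\Rea\Lv(Y,Z)+2\Rea\sum\varphi_{jl}Y_jZ_l .
\]
In particular
\begin{equation}\label{levi}
Q(Y,Y)+Q(iY,iY)=4\Lv(Y,Y).
\end{equation}
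Differentiating the relation $\varphi(\lambda z)=|\lambda|^2\varphi(z)$, $\lambda\in\C$, gives
\[
\sum_jz_j\varphi_j=\varphi,\qquad\sum_jz_j\varphi_{jl}=0,\qquad\sum_jz_j\varphi_{j\bar l}=\varphi_{\bar l}.
\]
For $z\in\partial K$ let $H_z=\{Y:\sum\varphi_j(z)Y_j=0\}$ be the complex tangent space. The three identities show that
\begin{equation}\label{split}
\C^m=\C z\oplus H_z\quad\text{is orthogonal for both $Q$ and $\Lv$},
\end{equation}
and that $\Lv(z,z)=1$ and $Q(\lambda z,\lambda z)=2|\lambda|^2$.

For a function $b$ write $\db b(Y)=\sum b_{\bar j}\overline{Y_j}$, and define
\[
|\db_Hb|=\sup\{|\db b(Y)|:Y\in H_z,\ \Lv(Y,Y)\leq1\}.
\]

\begin{lemma}\label{pointwise}
For $b\in E_k$ we have $\E(b)\geq k^2\|b\|^2+2\|\db_Hb\|^2$.
\end{lemma}

\begin{proof}
Fix $z\in\partial K$. We have $db(z)=0$ and $db(iz)=ikb$. By \eqref{split},
\[
2|db|_Q^2=k^2|b|^2+2A,
\]
where $A$ is the sum of the squared dual norms of $d\Rea b$ and $d\Ima b$ restricted to $H_z$.

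Let $Y\in H_z$. Then $2\db b(Y)=db(Y)+i\,db(iY)$. By the Cauchy-Schwarz inequality and \eqref{levi},
\begin{align*}
2\Rea\db b(Y)&=(d\Rea b)(Y)-(d\Ima b)(iY)\\
&\leq\sqrt A\,\sqrt{Q(Y,Y)+Q(iY,iY)}=2\sqrt A\,\sqrt{\Lv(Y,Y)} .
\end{align*}
Multiplying $Y$ by unimodular constants shows that $|\db_Hb|^2\leq A$. Now integrate over $\partial K$.
\end{proof}

\section{Proof of the spectral gap}\label{gap}

We use H\"ormander's theorem in the following form \cite{Hormander,Demailly}. For a strictly plurisubharmonic function $\psi$ and a $(0,1)$-form $\alpha$, write
\[
|\alpha|_\psi=\sup\Big\{\Big|\sum\alpha_{\bar j}\overline{Y_j}\Big|:\sum\psi_{j\bar l}Y_j\overline{Y_l}\leq1\Big\}.
\]

\begin{theorem}[H\"ormander]\label{hormander}
Let $\psi$ be smooth and strictly plurisubharmonic on $\C^m$. Let $\alpha$ be a $\db$-closed $(0,1)$-form with $\int|\alpha|_\psi^2e^{-\psi}<\infty$. Then there is a function $w$ with $\db w=\alpha$ and
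\[
\int|w|^2e^{-\psi}\leq\int|\alpha|_\psi^2e^{-\psi}.
\]
\end{theorem}

Our weight is not smooth at the origin, so we record the version we need.

\begin{lemma}\label{distance}
Let $F\in W^{1,2}_{\mathrm{loc}}(\C^m)$ satisfy $\int|\db F|^2e^{-\varphi}<\infty$. Then
\[
\inf_{G\text{ entire}}\int|F-G|^2e^{-\varphi}\leq\int|\db F|_\varphi^2\,e^{-\varphi}.
\]
\end{lemma}

\begin{proof}
The function $\varphi$ is $C^{1,1}$, and $c\operatorname{id}\leq Q\leq C\operatorname{id}$ for some constants $c,C>0$. Let $\varphi_\varepsilon$ be its convolution with a radial mollifier. The Hessian of $\varphi_\varepsilon$ obeys the same bounds and converges to $Q$ away from the origin, and $\varphi_\varepsilon\to\varphi$ uniformly.

Apply Theorem \ref{hormander} with $\psi=\varphi_\varepsilon$ and $\alpha=\db F$. Since $F-w$ is entire, the asserted inequality holds for $\varphi_\varepsilon$. As $\varepsilon\to0$, the left side converges by uniform convergence of the weights, and the right side by dominated convergence.
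\end{proof}

For $k\geq0$, let $\mathcal P_k\subset E_k$ consist of the restrictions to $\partial K$ of the homogeneous holomorphic polynomials of degree $k$. For $k<0$, let $\mathcal P_k=\{0\}$. Denote by $\Pi_k$ the orthogonal projection onto $\mathcal P_k$ in $L^2(\sigma)$.

\begin{prop}\label{key}
For every $k\in\Z$ and $b\in E_k$,
\[
\E(b)\geq k^2\|b\|^2+(n+2k)\|b-\Pi_kb\|^2 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{pointwise} it is enough to show that
\begin{equation}\label{tangential}
\|\db_Hb\|^2\geq(m+k)\|b-\Pi_kb\|^2 .
\end{equation}
This is trivial if $m+k\leq0$, so assume that $m+k\geq1$. Since $H_z$ is tangent to $\partial K$, the restriction of $\db b$ to $H_z$ depends only on the values of $b$ on $\partial K$, and it vanishes for $b\in\mathcal P_k$. We may therefore assume that $\Pi_kb=0$. Define
\[
F(z)=\|z\|_K^{k+2}\,b(z),\qquad\text{so that}\qquad F(\lambda z)=\lambda^{k+1}\bar\lambda\,F(z)\quad(\lambda\in\C\setminus\{0\}).
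\]

The functions $|F|^2$ and $|dF|^2$ are homogeneous of degrees $2k+4$ and $2k+2$, both greater than $-n$. Hence they are integrable against $e^{-\varphi}$. Integration by parts outside a ball of radius $r$ about the origin produces a boundary term $O(r^{n+k+1})$, which tends to zero with $r$. Thus $F\in W^{1,2}_{\mathrm{loc}}(\C^m)$.

We claim that $F$ is orthogonal in $L^2(e^{-\varphi})$ to every entire function $G$ in that space. By invariance under the circle, we may replace $G$ by
\[
\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}G(e^{i\theta}z)\,d\theta .
\]
This is the term of degree $k$ in the Taylor series of $G$ if $k\geq0$, and it is zero if $k<0$. The claim now follows from \eqref{polar} and $\Pi_kb=0$. Lemma \ref{distance} gives
\begin{equation}\label{ambient}
\int|F|^2e^{-\varphi}\leq\int|\db F|_\varphi^2\,e^{-\varphi}.
\end{equation}

Let $z\in\partial K$. Differentiating the homogeneity relation in $\bar\lambda$ gives $\sum\bar z_jF_{\bar j}=F=b$. On $H_z$ we have $\db F=\db b$. By \eqref{split},
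\[
|\db F|_\varphi^2=|b|^2+|\db_Hb|^2\qquad\text{on }\partial K,
\]
and the left side is homogeneous of degree $2k+2$. By \eqref{polar}, a function $G$ that is homogeneous of degree $2d>-n$ satisfies
\[
\int Ge^{-\varphi}=m\vol(K)\,\Gamma(m+d)\int G\,d\sigma .
\]
So \eqref{ambient} reads
\[
\Gamma(m+k+2)\|b\|^2\leq\Gamma(m+k+1)\big(\|b\|^2+\|\db_Hb\|^2\big).
\]
This is \eqref{tangential}.
\end{proof}

\subsection{The operator on $E_0$}
The space $\mathcal P_0$ consists of the constants. For $b\in E_0$, Proposition \ref{key} gives
\begin{equation}\label{E0}
\E(b)\geq n\|b\|^2-n\Big|\int b\,d\sigma\Big|^2 .
\end{equation}

\subsection{The operator on $E_{\pm1}$}
For $b\in E_1$, Proposition \ref{key} gives
\begin{equation}\label{E1}
\E(b)\geq(n+3)\|b\|^2-(n+2)\|\Pi_1b\|^2 .
\end{equation}
The same bound holds for $\bar b\in E_{-1}$. We now identify the last term.

\begin{lemma}\label{centroid}
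Let $f$ and $b$ be as in Lemma \ref{dirichlet}, and let $b_1$ be the component of $b$ in $E_1$. Then
\[
2(n+2)\|\Pi_1b_1\|^2=\frac1n\langle\Sigma_K^{-1}c_K(f),c_K(f)\rangle .
\]
\end{lemma}

\begin{proof}
The complexification of the space of real linear functions on $\partial K$ is the orthogonal sum $\mathcal P_1\oplus\overline{\mathcal P_1}$. The projection of $b$ onto this space is therefore $\Pi_1b_1+\overline{\Pi_1b_1}$, and its squared norm is $2\|\Pi_1b_1\|^2$.

By \eqref{polar}, the Gram matrix of the coordinate functions is $\int xx^T\,d\sigma=\frac{n+2}{n}\Sigma_K$. By Lemma \ref{dirichlet}, $\int bx\,d\sigma=c_K(f)/n$. So the same squared norm equals
\[
\frac1{n(n+2)}\langle\Sigma_K^{-1}c_K(f),c_K(f)\rangle. \qedhere
\]
\end{proof}

\subsection{The operator on $E_k$ for $|k|\geq2$}
Of the two functions $b\in E_k$ and $\bar b\in E_{-k}$, one lies in $E_{-|k|}$, where there are no holomorphic polynomials to project out. Applying Proposition \ref{key} to that one gives
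\begin{equation}\label{Ek}
\E(b)\geq\big(k^2+n-2|k|\big)\|b\|^2=\big(n-1+(|k|-1)^2\big)\|b\|^2 .
\end{equation}
The factor is at least $n$ for $|k|\geq2$, and at least $n+3$ for $|k|\geq3$.

\begin{proof}[Proof of Theorem \ref{forms}]
Let $b=(f/h_K)\circ\nu$. If $f$ is even, then \eqref{decomp}, \eqref{E0} and \eqref{Ek} give
\[
\E(b)\geq n\|b\|^2-n\Big(\int b\,d\sigma\Big)^2 .
\]
If $f$ is odd, then \eqref{decomp}, \eqref{E1}, \eqref{Ek} and Lemma \ref{centroid} give
\[
\E(b)\geq(n+3)\|b\|^2-\frac1n\langle\Sigma_K^{-1}c_K(f),c_K(f)\rangle .
\]
By Lemma \ref{dirichlet}, these are \eqref{evenform} and \eqref{oddform}.
\end{proof}

\section{Auxiliary results}\label{aux}

\subsection{Optimality of the constant}
The equality cases in Theorem \ref{thmB} are translations, and these are excluded by \eqref{center}. To show that Theorem \ref{thmA} is sharp we use hyperplane sections of polydiscs.

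\begin{prop}\label{sharp}
Suppose that \eqref{odd} holds with the same constant $\kappa$ for all smooth complex bodies $K$, in all dimensions, and all smooth odd $f$ orthogonal to the linear functions in $L^2(\mu_K)$. Then $\kappa\leq4$.
\end{prop}

Taking $h_L=h_K+\varepsilon f$ with $\varepsilon$ small, this completes the proof of Theorem \ref{thmA}. It also shows that the constant $4$ in Theorem \ref{spectral} is optimal.

\begin{proof}
Let $N\geq5$ and $X=\{z\in\C^N:\sum z_j=0\}$, so that $n=2N-2$. Let $e=(1,\dots,1)$. For an even integer $q\geq2$ and $\varepsilon\geq0$, put
\[
\psi(z)=\sum_j|z_j|^q+\varepsilon|z|^2,\qquad K_t=\{z\in X:\psi(z-te)\leq1\},\qquad v(t)=\vol(K_t),
\]
where $t$ is real.

Assume first that $\varepsilon>0$. For small $t$ the bodies $K_t$ are smooth, and $h_{K_t}$ is smooth and concave in $t$. Moreover $K=K_0$ is complex and $K_{-t}=-K_t$. Hence $f=\partial_th_{K_t}|_{t=0}$ is odd. The vector $\int u\,f\,h_K^{-1}dS_K\in X$ is invariant under permutations of the coordinates, so it is zero. By concavity and the hypothesis,
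\begin{align*}
v''(0)&=n(n-1)V(f,f,K[n-2])+\int\partial_t^2h_{K_t}|_{t=0}\,dS_K\\
&\leq-\kappa\int\frac{f^2}{h_K}\,dS_K .
\end{align*}
On $\partial K$, the function $b=(f/h_K)\circ\nu$ equals $\langle\nabla\psi,e\rangle/\langle\nabla\psi,z\rangle$. Therefore
\begin{equation}\label{test}
-\frac{v''(0)}{v(0)}\geq\kappa n\int_{\partial K}b^2\,d\sigma .
\end{equation}
By the implicit function theorem, the radial function of $K_t$ is smooth in $(t,\varepsilon)$ near $(0,0)$. So \eqref{test} persists for $\varepsilon=0$, which we assume from now on.

We let $q\to\infty$. On $\partial K$ we have $b=\sum|z_j|^{q-2}\Rea z_j$, and $|b|\leq N^{1/q}$ by H\"older's inequality. In almost every direction of $X$, a single coordinate $z_j$ has the largest modulus, and there $b\to\Rea z_j/|z_j|$. The radial functions of the bodies $K$ converge uniformly. By invariance under the circle, $\int b^2\,d\sigma\to\frac12$.

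For the left side of \eqref{test}, consider
\[
p(t)=\int_Xe^{-\psi(z-te)}\,dz=\int_0^\infty r^nv(t/r)\,qr^{q-1}e^{-r^q}\,dr .
\]
The function $v$ is even, bounded and smooth near $0$, so $|v(t)-v(0)|\leq Ct^2$ for all $t$. Dominated convergence gives
\[
\frac{p''(0)}{p(0)}=\frac{\Gamma(1+(n-2)/q)}{\Gamma(1+n/q)}\cdot\frac{v''(0)}{v(0)},
\]
and the first factor tends to $1$ as $q\to\infty$.

Up to a constant, $p(t)$ is the density at $-Nt$ of a sum of $N$ independent random variables in $\C$ with density proportional to $e^{-|w|^q}$. Let $\chi_q$ be their characteristic function. The gradients of these densities are bounded in $L^1$, so $|\chi_q(\xi)|\leq C/(1+|\xi|)$ uniformly in $q$. By Fourier inversion,
\[
-\frac{p''(0)}{p(0)}=N^2\,\frac{\int_{\R^2}\xi_1^2\,\chi_q^N\,d\xi}{\int_{\R^2}\chi_q^N\,d\xi}.
\]
As $q\to\infty$, $\chi_q$ tends to the characteristic function $\chi$ of the uniform distribution on the unit disc. Since $N\geq5$, dominated convergence applies, and \eqref{test} becomes
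\[
N^2\,\frac{\int\xi_1^2\,\chi^N\,d\xi}{\int\chi^N\,d\xi}\geq\kappa(N-1).
\]
Finally, $\chi(\xi)=1-|\xi|^2/8+O(|\xi|^4)$ near the origin, $|\chi|<1$ elsewhere, and $\chi$ decays as above. By Laplace's method the quotient of integrals is $(4+o(1))/N$ as $N\to\infty$. Hence $\kappa\leq4$.
\end{proof}

\subsection{Applications}
Let $\Gamma_2K$ and $\Gamma_{-2}K$ be the ellipsoids with norms
\[
\|v\|_{\Gamma_2K}^2=\frac{\langle\Sigma_K^{-1}v,v\rangle}{n+2},\qquad
\|v\|_{\Gamma_{-2}K}^2=\frac1{\vol(K)}\int_{S^{n-1}}\frac{\langle u,v\rangle^2}{h_K(u)}\,dS_K(u).
\]
The Cram\'er-Rao inequality of \cite{LYZ} states that $\Gamma_{-2}K\subset\Gamma_2K$. We write $K|v^\perp$ for the orthogonal projection of $K$ onto $v^\perp$.

\begin{cor}\label{shadows}
Every complex body $K\subset\C^m$ satisfies
\[
\Gamma_2K\subset\frac{\sqrt{n+2}}2\,\Gamma_{-2}K,
\]
and for every unit vector $v$,
\[
\frac{\vol_{n-1}(K|v^\perp)}{\vol(K)}\leq\frac{\sqrt m}{\pi}\,\langle\Sigma_K^{-1}v,v\rangle^{1/2}.
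\]
The unit polydisc gives equality in the inclusion, and in the inequality when $|v_1|=\dots=|v_m|$.
\end{cor}

\begin{proof}
The inclusion is Theorem \ref{thmB} for $f=\ell_v$.

For the inequality put $w(u)=\sum u_j\overline{v_j}$. Averaging over the circle gives
\begin{gather*}
\vol_{n-1}(K|v^\perp)=\frac12\int|\Rea w|\,dS_K=\frac1\pi\int|w|\,dS_K,\\
\int\frac{|w|^2}{h_K}\,dS_K=2\int\frac{\ell_v^2}{h_K}\,dS_K .
\end{gather*}
By the Cauchy-Schwarz inequality and Theorem \ref{thmB},
\[
\Big(\int|w|\,dS_K\Big)^2\leq n\vol(K)\int\frac{|w|^2}{h_K}\,dS_K\leq m\vol(K)^2\langle\Sigma_K^{-1}v,v\rangle .
\]
For the unit polydisc and the stated $v$, the quotient $|w|/h_K$ is constant on the support of $S_K$, so both steps are equalities.
\end{proof}

\begin{cor}\label{symmetry}
Let $K$ be a smooth complex body, $-3<p<1$ and $0<\alpha<1$. There is $\varepsilon>0$ with the following property. If $L$ is a convex body with $\|h_L-h_K\|_{C^{2,\alpha}}<\varepsilon$ and the measure $h_L^{1-p}\,dS_L$ is even, then $L=-L$.
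\end{cor}

\begin{proof}
The map $\Theta(h)=(1-p)\log h+\log\det D^2h$ is continuously differentiable from a neighborhood of $h_K$ in $C^{2,\alpha}$ to $C^\alpha$. Its derivative at $h_K$ is
\[
Tf=h_K^{-1}\big((1-p)f+(n-1)\D_Kf\big).
\]
Since $0<1-p<4$, Theorem \ref{spectral} shows that $T$ is injective on odd functions. By the Schauder estimates and compactness, $\|f\|_{C^{2,\alpha}}\leq C\|Tf\|_{C^\alpha}$ for all odd $f$.

Take $f=h_L-h_{-L}$. The hypothesis says that $\Theta(h_L)=\Theta(h_{-L})$, and both support functions are within $\varepsilon$ of $h_K$. Hence $\|Tf\|_{C^\alpha}\leq\delta(\varepsilon)\|f\|_{C^{2,\alpha}}$, where $\delta(\varepsilon)\to0$ as $\varepsilon\to0$. For small $\varepsilon$ this forces $f=0$.
\end{proof}

\subsection{Real bodies}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $N=n+1$ and $\rho_j=\frac{N+1}2-j$ for $1\leq j\leq N$. Put
\[
x_j(t)=\rho_j+t\Big(\rho_j^2-\frac{N^2-1}{12}\Big).
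\]
These numbers sum to zero, and they decrease in $j$ when $|t|$ is small. Let $P_N(t)$ be the convex hull of all permutations of $x(t)$, regarded as a body in the hyperplane $\sum x_j=0$. Then $P=P_N(0)$.

The support function of $P_N(t)$ at $u$ is $\sum x_j(t)u_j^{\downarrow}$, where $u^\downarrow$ is the decreasing rearrangement of $u$. So it has the form $h_P+tf$. Since $x_j(-t)=-x_{N+1-j}(t)$, we have $P_N(-t)=-P_N(t)$. Hence $f$ is odd and $\vol(P_N(t))$ is even in $t$. Invariance under permutations gives $\int u\,f\,h_P^{-1}dS_P=0$.

The facets $F_I(t)$ correspond to the nonempty proper subsets $I\subset\{1,\dots,N\}$. If $|I|=k$, the facet is given by
\[
\sum_{j\in I}y_j=\sum_{j\leq k}x_j(t)=\frac{k(N-k)}2+t\,\frac{k(N-k)(N-2k)}6 .
\]
At its unit normal $u_I$ we therefore have
\[
\frac{f(u_I)}{h_P(u_I)}=\frac{N-2k}3,
\]
which is nonzero for $k=1$.

The facet is the product of the permutohedra of the first $k$ and the last $N-k$ entries of $x(t)$. The numbers $\rho_j$ in these two blocks are the corresponding numbers for $k$ and for $N-k$, shifted by $(N-k)/2$ and by $-k/2$. Up to translations, the two factors are thus
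\[
\big(1+(N-k)t\big)\,P_k\Big(\frac t{1+(N-k)t}\Big)\qquad\text{and}\qquad(1-kt)\,P_{N-k}\Big(\frac t{1-kt}\Big).
\]
The volumes of $P_k(s)$ and $P_{N-k}(s)$ are even polynomials in $s$ near $0$. Consequently
\begin{align*}
\frac d{dt}\Big|_{t=0}\log\vol_{n-1}(F_I(t))&=(k-1)(N-k)-(N-k-1)k\\
&=2k-N=-3\,\frac{f(u_I)}{h_P(u_I)} .
\end{align*}
Differentiating $\frac d{dt}\vol(P_N(t))=\sum_If(u_I)\vol_{n-1}(F_I(t))$ once more at $t=0$ gives
\[
n(n-1)V(f,f,P[n-2])=-3\int\frac{f^2}{h_P}\,dS_P .\qedhere
\]
\end{proof}

Together with \cite{LSX}, Theorem \ref{thmC} places the answer to Problem \ref{problem} for all origin symmetric bodies between $1$ and $3$, in every dimension. The value $3$ also appears for the cube, which gives equality for linear $f$ in the version of \eqref{ineqB} with $3$ in place of $4$. This suggests the following question, which we leave open.

\begin{problem}
Does \eqref{ineqB}, with $3$ in place of $4$, hold for every origin symmetric convex body in $\R^n$?
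\end{problem}

\end{document}
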